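\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defintro}[thmintro]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\F}{\mathscr F}
\newcommand{\OO}{\mathscr O}
\newcommand{\CC}{\mathscr C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ka}{\widehat{K^{\mathrm{alg}}}}

\title[The convergence Newton polygon via Wronskians]{The convergence Newton polygon on affinoid domains of the line: a proof by Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Pulita's theorem on the radii of convergence of a $p$-adic differential equation over an affinoid domain of the Berkovich affine line: finiteness, continuity, integrality, concavity and weak super-harmonicity. The main step is a transfer principle for all the radii, obtained by applying the maximum principle to the generalized Wronskians of a cyclic vector. No decomposition theorem and no spectral theory of differential modules are used.
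\end{abstract}

\maketitle

\section*{Introduction}

The solutions of a $p$-adic differential equation may stop converging long before they meet a singularity. Since the work of Dwork and Robba, their radii of convergence have been the basic invariants of the equation. The continuity of the smallest radius was proved by Christol and Dwork along an annulus \cite{CD}, and by Baldassarri and Di Vizio on Berkovich spaces \cite{BV,Bal}. Kedlaya described how all the radii vary along an annulus, once they are truncated at the radius of the point \cite{Ked10}. Pulita then showed that on an affinoid domain of the line the untruncated radii are governed by a finite graph \cite{Pul}. The case of arbitrary curves reduces to this one \cite{PP}.

We recall his result. Let $K$ be a complete ultrametric field of characteristic $0$, let $X$ be a connected affinoid domain of $\mathbb A^{1,\mathrm{an}}_K$, and let $\F$ be a locally free $\OO_X$-module of rank $n$ with a connection. Given $x\in X$, choose a point $t\in X(\Omega)$ above $x$, where $\Omega/K$ is a complete algebraically closed extension. Let $\rho(x)$ be the radius of the largest open disk $D^-(t,\rho)$ contained in $X_\Omega$.

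\begin{defintro}
For $0<R\le\rho(x)$, let $h(x,R)$ be the dimension of the space of solutions of $\F$ on $D^-(t,R)$. For $1\le i\le n$, the $i$-th \emph{radius} and the $i$-th \emph{partial height} are
\[
R_i(x)=\max\{R\le\rho(x): h(x,R)\ge n-i+1\},\qquad H_i=R_1\cdots R_i .
\]
Their normalized versions are $\bar R_i=R_i/\rho$ and $\bar H_i=H_i/\rho^i$. The numbers $\log\bar R_i(x)$ are the slopes of the \emph{convergence Newton polygon} at $x$.
\end{defintro}

\begin{defintro}
The \emph{controlling graph} $\Gamma(F)$ of a function $F$ on $X$ is what remains of $X$ after removing every open disk on which $F$ is constant.
\end{defintro}

\begin{thmintro}[Pulita]
Each $\Gamma(\bar R_i)$ is a finite graph. The function $\bar R_i$ is continuous and factors through the retraction of $X$ onto this graph.
\end{thmintro}

The full statement also describes the slopes, the concavity and the Laplacians of the partial heights. It is Theorem \ref{main} below, and we prove all of it.

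The proof in \cite{Pul}, and the shorter one found by Kedlaya \cite{Ked15}, start from two substantial results: the theorem on the variation of subsidiary radii \cite[Thm.~11.3.2]{Ked10} and the decomposition theorem over a disk \cite[Thm.~12.4.1]{Ked10}. These rest in turn on spectral norms, factorization of twisted polynomials and Frobenius antecedents, and a further decomposition theorem relates subsidiary radii to actual solutions. The decomposition over a disk is needed because Dwork's transfer principle only sees the smallest radius. To treat $R_i$, one first splits off a summand whose smallest radius is $R_i$.

We prove a transfer principle for $R_i$ directly (Proposition \ref{transfer}). Let $e$ be a cyclic vector, with differential operator $\sum a_j(d/dT)^j$. The coefficients $a_j$ have poles, so the maximum principle does not apply to them. It does apply to the generalized Wronskians $\det(\nabla^{k_1}e,\dots,\nabla^{k_n}e)$. Suppose that the term $a_j$ dominates at the boundary of a disk. Then, for each $N$, one of these Wronskians has the size of $Wa_j^N$ there, where $W$ is the ordinary Wronskian. Hence $a_j$ has at least as many zeros as poles in the disk. If the two numbers agree, this Wronskian has a bounded number of zeros, and Cramer's rule produces $j$ convergent solutions at every point of the disk.

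With this in hand, one can work throughout with the dimensions $h(x,R)$. Small radii are computed by a contraction argument (Section \ref{sec:small}), and one push-forward by $T\mapsto T^q$ reaches the others (Section \ref{sec:frob}). The theorem then follows by elementary arguments on the tree $X$ (Section \ref{sec:proof}). Our only inputs are the cyclic vector theorem and the basic facts on the Berkovich line recalled in Section \ref{sec:not}. In particular, the variation of the radii along annuli is proved here and not quoted. The origin of each idea is recorded in Section \ref{sec:notes}.

\section{Notations}\label{sec:not}

Let $p\ge0$ be the residue characteristic of $K$ and put $\omega=\lim_k|k!|^{1/k}$. Thus $\omega=|p|^{1/(p-1)}$ if $p>0$, and $\omega=1$ if $p=0$. We fix a coordinate $T$ and write $d=d/dT$. The boundary point of the disk $D^-(a,s)$ is denoted by $x_{a,s}$, and the Shilov boundary of $X$ by $\partial X$. Over $\Ka$, each component of $X$ is a closed disk minus finitely many open disks. If $K\ne\Ka$, disks and annuli are understood to be virtual, and directions out of $x$ are counted at a point of $X_{\Ka}$ above $x$.

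For $t$ above $x$, the \emph{radius of $x$} is $r(x)=\operatorname{dist}(t,K^{\mathrm{alg}})$. The whole disk $D^-(t,r(x))$ lies above $x$. We denote by $\lambda_x(s)$ the image of $x_{t,s}$. The path $\lambda_x$ stays at $x$ for $s\le r(x)$, and then moves \emph{upwards} to the outer boundary point of $X$.

\subsection{Graphs}
The controlling graph of a constant function is the \emph{skeleton} $\Gamma_X$, a finite graph. The function $\rho$ equals $r$ on $\Gamma_X$. On each component of $X-\Gamma_X$, which is an open disk, it equals the radius of that disk.

Any $\Gamma(F)$ is closed, contains $\Gamma_X$, and is stable under moving upwards. So it is a finite graph as soon as it lies in a finite union of segments. In that case the retraction $X\to\Gamma(F)$, which sends each complementary disk to its boundary point, is continuous.

\subsection{Directions and slopes}
A positive function $F$ is \emph{log-affine} or \emph{log-concave} along a path $\lambda_x$ if $\log F(\lambda_x(s))$ is affine or concave in $\log s$. For a direction $b$ out of $x$, we write $\partial_bF(x)$ for the outgoing slope of $\log F$, and $dd^cF(x)=\sum_b\partial_bF(x)$. A property holds \emph{near $x$} if it holds on an initial segment $[x,y]$ of each direction. ``Almost all'' means all but finitely many.

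Suppose that $K$ is algebraically closed and that $x$ has type $2$. Almost all directions out of $x$ are \emph{disk directions}: they enter an open disk $D\subset X$ with boundary $x$. We use the following standard facts about a nonzero $f\in\operatorname{Frac}\OO(X)$ (see \cite{Ber,BR}).
\begin{enumerate}
\item[(F1)] $|f|$ is log-affine near $x$. Its slopes are integers, almost all zero, and their sum is zero if $x\notin\partial X$.
\item[(F2)] $|f'(x)|\le|f(x)|/r(x)$.
\item[(F3)] If $f\in\OO(X)$ has $w$ zeros in the disk $D$ of a disk direction $b$, then $\partial_b|f|(x)=-w$, and
$(r(y)/r(x))^w\,|f(x)|\le|f(y)|\le|f(x)|$ for all $y\in D$.
\end{enumerate}

\section{Radii of convergence and statement of the main result}

\subsection{First properties}
The ring $\OO(X)$ is principal, so $\F$ is free. The solution with initial value $v\in\Omega^n$ at $t$ is $\sum_kG_k(t)v\,(T-t)^k/k!$, for matrices $G_k$ over $\OO(X)$ that grow at most geometrically. Hence $R_1>0$.

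The radii do not depend on $(\Omega,t)$. Indeed, write $v=\sum w_lv_l$, with $v_l\in\mathscr H(x)^n$ and with $w_l\in\Omega$ linearly independent over $\mathscr H(x)$. All norms on the span of the $w_l$ are equivalent, so the solution given by $v$ converges on a disk if and only if those given by the $v_l$ do.

\begin{lemma}\label{basic}
The function $R_i$ is constant on $D^-(t,R_i(x))$. Consequently $R_i\le r$ on $\Gamma(R_i)$, and
\begin{equation}\label{path}
R_i(\lambda_x(s))=R_i(x)\ \text{ if }s<R_i(x),\qquad R_i(\lambda_x(s))\le s\ \text{ if }s\ge R_i(x).
\end{equation}
\end{lemma}

\begin{proof}
If $|t'-t|<R_i(x)$, the disks of radius $R\ge R_i(x)$ around $t$ and $t'$ coincide. This proves everything except the last inequality. For that one, if $R_i(\lambda_x(s))>s$, then the first assertion at $\lambda_x(s)$ gives $R_i(x)=R_i(\lambda_x(s))>s$.
\end{proof}

It is convenient to collect the radii in the function
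\[
\Psi(x,R)=\sum_{i=1}^n\log\min(R_i(x),R),\qquad 0<R\le\rho(x).
\]
It equals $n\log R$ for small $R$, and its left derivative with respect to $\log R$ is $h(x,R)$.

\subsection{Statement of the main result}
The index $i$ is \emph{solvable} at $x$ if $R_i(x)=r(x)$. Let $m(x)$ be the number of indices with $R_i(x)<r(x)$. With the conventions $R_0=0$, $R_{n+1}=\infty$ and $H_0=1$, we call $i\in\{0,\dots,n\}$ a \emph{vertex} at $x$ if $R_i(x)<R_{i+1}(x)$. Note that $m(x)$ is a vertex.

Put $\Gamma_0=\Gamma_X$ and $\Gamma_i=\Gamma(R_1)\cup\dots\cup\Gamma(R_i)$. Let $A_k$ be the set of end points of $\Gamma(R_k)$ that lie in $(\Gamma(H_k)\cap\Gamma_{k-1})-\Gamma_X$ and at which $k$ is solvable. Put $\CC_i=A_1\cup\dots\cup A_i$, so that $\CC_1=\emptyset$. Finally, let $N_X(x)$ be the number of directions of $\Gamma_X$ at $x$.

\begin{theorem}[{\cite[Thm.~3.3.4]{Pul}}]\label{main}
Let $1\le i\le n$.
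\begin{enumerate}
\item[(i)] \emph{Finiteness.} The graphs $\Gamma(R_i)$ and $\Gamma(H_i)$ are finite and have no point of type $1$. The functions $R_i$ and $H_i$ are continuous, factor through the retractions onto these graphs, and are piecewise log-affine with finitely many breaks along each path $\lambda_x$.
\item[(ii)] \emph{Integrality.} Every slope $\partial_bH_i(x)$ lies in $\Z\cup\frac12\Z\cup\dots\cup\frac1n\Z$. It lies in $\Z$ if $i$ is a vertex at $x$.
\item[(iii)] \emph{Concavity.} The function $H_i$ is log-concave on each segment of $\Gamma_X$ that is the skeleton of an open annulus in $X$. Along $\lambda_x(s)$, for $0<s<\rho(x)$, it is
\begin{enumerate}
\item[(a)] non-increasing on each interval where no index $k\le i$ is solvable;
\item[(b)] log-concave at $s$ if every $R_k$ with $k\le i$ and $R_k(x)=s$ is log-concave at $s$, in particular if there is no such $k$;
\item[(c)] log-concave and non-increasing as long as $\lambda_x(s)\notin\Gamma_{i-1}$.
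\end{enumerate}
\item[(iv)] \emph{Weak super-harmonicity.} The set $\CC_i$ is finite, and
\begin{align*}
dd^cH_i(x)&\le0&&\text{for }x\notin\partial X\cup\CC_i,\\
dd^c\bar H_i(x)&\le(N_X(x)-2)\min(i,m(x))&&\text{for }x\in\Gamma_X-\partial X.
\end{align*}
\item[(v)] \emph{Weak harmonicity.} All slopes of $H_i$ vanish at points outside $\Gamma(H_i)$. If $x\notin\partial X$, if $i$ is a vertex at $x$, and if no $k\le i$ is solvable at $x$, then the inequalities in \textup{(iv)} are equalities.
\end{enumerate}
\end{theorem}

By the description of $\rho$, assertions (i)--(iii) carry over to $\bar R_i$ and $\bar H_i$, with the same graphs, and $dd^c\bar H_i=dd^cH_i$ outside $\Gamma_X$. The conditions (C1), (C2) and (C5) of \cite{Pul} are contained in (i), condition (C4) in (ii), and condition (C3) in (iii)(c).

\subsection{Scalar extension}
We may assume that $K$ is algebraically closed, since $X$ is the Galois quotient of $X_{\Ka}$ and all our notions are defined there. Let $K'/K$ be an algebraically closed, spherically complete extension with $|K'|=\mathbb R_{\ge0}$. The radii on $X_{K'}$ are pulled back from $X$.

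A point $x_{t,s}\in X_{K'}$ with $s<\operatorname{dist}(t,K)$ lies in an open disk whose closure projects to a single point. Such disks contribute nothing to graphs or Laplacians. The remaining points project bijectively onto $X$, compatibly with $r$ and with the paths $\lambda_x$, and any open disk containing one of them has a center in $K$. So graphs and slopes correspond under this bijection, and we may assume the following.

\begin{hypothesis}
The field $K$ is algebraically closed and spherically complete, and $|K|=\mathbb R_{\ge0}$. In particular, every point of $X$ has type $1$ or $2$, and lies on a path $\lambda_a$ with $a\in X(K)$.
\end{hypothesis}

\section{Small radii and the transfer principle}\label{sec:small}

Let $M$ be the module of global sections of the dual of $\F$, and let $\nabla$ be the action of $d$ on it. The cyclic vector theorem says that a differential module of dimension $n$, over a field of characteristic $0$ with nonzero derivation, has a basis of the form $e,\nabla e,\dots,\nabla^{n-1}e$ \cite[Thm.~5.4.2]{Ked10}. We apply it over $\operatorname{Frac}\OO(X)$ and clear denominators, so that $e\in M$. Put $e_k=\nabla^ke$, and let
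\[
L=\sum_{j=0}^na_jd^j,\qquad a_n=1,\quad a_j\in\operatorname{Frac}\OO(X),
\]
be the operator that kills $e$. Fix a basis of $M$. For a set $I$ of $n$ non-negative integers, put
\[
P_I=\det(e_k)_{k\in I}\in\OO(X),\qquad W=P_{\{0,\dots,n-1\}}\ne0 .
\]

\subsection{Counting solutions}
Let $y$ have type $2$ and let $t\in X(\Omega)$ lie above it. A formal solution $v$ of $\F$ at $t$ amounts to a linear form on the fiber $M_t$. It gives a sequence $u_k=\langle e_k,v\rangle(t)$. Since $W(t)\ne0$, this identifies the formal solutions with the sequences $u$ such that
\begin{equation}\label{rec}
(d^kL)(u)=0\quad\text{for all }k\ge0,\qquad\text{where }\Bigl(\sum c_ld^l\Bigr)(u):=\sum c_l(t)u_l .
\end{equation}

The solution $v$ converges on a disk $D^-(t,R)\subset X_\Omega$ if and only if $\langle e,v\rangle=\sum u_k(T-t)^k/k!$ does. Indeed, $Wv$ is a combination of the derivatives of this series with analytic coefficients, and a meromorphic solution has no pole, because differentiation would raise its order.

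Let $\beta(y,\mu)$ be the dimension of the space of solutions of \eqref{rec} with $u_k=O(\mu^k)$. Then
\begin{equation}\label{beta}
h(y,R')\le\beta(y,\omega/R)\le h(y,R)\qquad\text{for }R<R'\le\rho(y).
\end{equation}

We say that $j$ is \emph{dominant at $(y,\mu)$} if $\mu>1/r(y)$ and $|a_j(y)|\mu^j>|a_l(y)|\mu^l$ for all $l\ne j$. Assume this, and put $\|\sum c_ld^l\|=\max_l|c_l(y)|\mu^l$. Choose $\theta<1$ with $\theta\ge1/(\mu r(y))$ and $\theta\|L\|\ge\|L-a_jd^j\|$. Then, for all $k\ge0$,
\begin{equation}\label{key}
d^kL=a_jd^{j+k}+E_k,\qquad\|E_k\|\le\theta\,|a_j(y)|\,\mu^{j+k}.
\end{equation}
This follows by induction from $E_{k+1}=a_j'd^{j+k}+dE_k$ and (F2), which gives $\|dE_k\|\le\mu\|E_k\|$.

\begin{proposition}[Young \cite{You}]\label{young}
If $y$ has type $2$ and $R<\omega r(y)$, then
\[
\Psi(y,R)=n\log\omega-\log\max_j|a_j(y)|(\omega/R)^j .
\]
\end{proposition}

\begin{proof}
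Put $\mu=\omega/R$. For almost all $R<\omega r(y)$, some $j$ is dominant at $(y,\mu)$, and $h(y,R)=\beta(y,\mu)$ by \eqref{beta}. The equations \eqref{rec} then read $u_{j+k}=-a_j(t)^{-1}E_k(u)$. Fix $u_0,\dots,u_{j-1}$. By \eqref{key}, this is the fixed point equation of a contraction for the norm $\sup_k|u_k|\mu^{-k}$. Hence $\beta(y,\mu)=j$. So the two sides of the formula have the same derivative in $\log R$, and both equal $n\log R$ for small $R$.
\end{proof}

\subsection{The transfer principle}

\begin{proposition}\label{transfer}
Let $D\subset X$ be an open disk with boundary $x$ and direction $b$, and let $j$ be dominant at $(x,\mu)$. Then $\partial_b|a_j|(x)\le0$. If equality holds, then $h(y,\omega/\mu)\ge j$ for all $y\in D$.
\end{proposition}

\begin{proof}
For $N\ge1$, let $A$ be the $N\times(N+n)$ matrix of the coefficients of $L,dL,\dots,d^{N-1}L$. Its rows are linear relations between $e_0,\dots,e_{N+n-1}$, and its last $N$ columns form a unitriangular matrix. Row operations of determinant $1$ turn $A$ into $(-B\mid\mathrm{Id})$, where $B$ expresses $e_n,\dots,e_{N+n-1}$ in terms of $e_0,\dots,e_{n-1}$. Therefore, for every $n$-element subset $I$ of $\{0,\dots,N+n-1\}$,
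\[
P_I=\pm W\cdot(\text{the minor of $A$ on the columns not in $I$}).
\]
Let $I_N$ be the complement of $\{j,\dots,j+N-1\}$, and write $\Sigma I$ for the sum of the elements of $I$. At any point $z$ such that $j$ is dominant at $(z,\mu)$, expanding the minor and using \eqref{key} gives
\begin{equation}\label{minors}
|P_{I_N}(z)|=|W(z)|\,|a_j(z)|^N,\qquad|P_I(z)|\le\mu^{\Sigma I-\Sigma I_N}|P_{I_N}(z)| .
\end{equation}
This holds near $x$, so $\partial_b|P_{I_N}|(x)=\partial_b|W|(x)+N\partial_b|a_j|(x)$. By (F3), the left side is $\le0$ for every $N$. Hence $\partial_b|a_j|(x)\le0$.

Suppose that $\partial_b|a_j|(x)=0$. Then every $P_{I_N}$ has the same number $w$ of zeros in $D$ as $W$. Let $y\in D$. We may assume that $y$ has type $2$, since the radii are constant around a point of type $1$. Apply the upper bound of (F3) to $P_I$, the lower bound to $P_{I_N}$, and \eqref{minors} at $x$. This gives
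\begin{equation}\label{inside}
|P_I(y)|\le C\mu^{\Sigma I-\Sigma I_N}|P_{I_N}(y)|,\qquad C=(r(x)/r(y))^w,
\end{equation}
where $C$ does not depend on $N$.

Let $t$ lie above $y$, and define a seminorm on $M_t$ by
\[
\nu(f)=\inf\Bigl\{\max_l|c_l|\mu^l\ :\ f=\sum_lc_le_l,\text{ a finite sum with }c_l\in\Omega\Bigr\}.
\]
A linear form on $M_t$ satisfies $u_k=O(\mu^k)$ if and only if it is bounded for $\nu$. In finite dimension this means that it vanishes on $\ker\nu$. So $\beta(y,\mu)=\dim M_t/\ker\nu$.

Consider an equality $\sum_{k<j}\gamma_ke_k=\sum_lc_le_l$ in $M_t$, and take $N$ larger than every $l$ that occurs. The $e_k$ with $k\in I_N$ form a basis of $M_t$, which includes $e_0,\dots,e_{j-1}$. By Cramer's rule and \eqref{inside}, the coefficient of $e_k$ in $e_l$ has absolute value at most $C\mu^{l-k}$. Hence $|\gamma_k|\mu^k\le C\max_l|c_l|\mu^l$ for $k<j$. So $e_0,\dots,e_{j-1}$ are linearly independent modulo $\ker\nu$, and $h(y,\omega/\mu)\ge\beta(y,\mu)\ge j$.
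\end{proof}

\section{Push-forward by Frobenius}\label{sec:frob}

We now pass from the radii below $\omega r(x)$ to all the radii below $r(x)$.

\begin{proposition}\label{local}
Let $x\in X$ have type $2$, and let $i\le m(x)$ be a vertex at $x$.
\begin{enumerate}
\item[(i)] For every $c<r(x)$ and every $k$, the function $\min(R_k,c)$ is log-affine near $x$, with slope $0$ in almost all directions.
\item[(ii)] The slopes of $H_i$ at $x$ are integers, and $dd^cH_i(x)=0$ if $x\notin\partial X$.
\item[(iii)] If $b$ is a disk direction with disk $D$, then $\partial_bH_i(x)\ge0$. If equality holds, then $R_{i+1}\ge\min(R_{i+1}(x),r(x))$ on $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
An affine change of coordinate multiplies all radii by one constant. So we may assume that $x=x_{0,1}$ and, for (iii), that $0\notin D$.

Let $0<c<1$. If $p=0$, put $q=1$. If $p>0$, assume that $c$ is not of the form $\omega^{1/p^k}$, and let $q\ge1$ be the smallest power of $p$ with $c^q<\omega$. Below, $\zeta$ runs over the $q$-th roots of unity. For $q>1$ we have $|\zeta-1|\le\omega^{p/q}<c$. So in all cases the points $y$ near $x$ satisfy
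\begin{equation}\label{near}
|\zeta-1|\,|T(y)|<c<\omega^{1/q}r(y)\qquad\text{for all }\zeta .
\end{equation}

\emph{A formula for $\Psi$.} The set $U=\bigcap_\zeta\zeta X-D^-(0,1/2)$ is a connected affinoid neighborhood of $x$ in $X$, because each $\zeta$ fixes $x$ and every direction out of it. In case (iii) it contains $D$. The map $\varphi(T)=T^q$ is finite \'etale of degree $q$ from $U$ onto an affinoid domain $V$. So $\varphi_*\F$ is a differential equation of rank $qn$ on $V$, whose solutions on a disk are the solutions of $\F$ on the preimage of that disk. Let $h_*$ and $\Psi_*$ be its functions $h$ and $\Psi$, and let $\sum a_jd^j$ be an operator attached to it as in Section \ref{sec:small}.

For $y\in U$ and $t$ above $y$, put
\[
\phi_y(R)=\prod_\zeta\max\bigl(R,\,|\zeta-1|\,|T(y)|\bigr).
\]
The ultrametric inequality gives $|T^q-t^q|=\phi_y(\min_\zeta|T-\zeta t|)$. Hence
\begin{equation}\label{preimage}
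\varphi^{-1}\bigl(D^-(t^q,\phi_y(R))\bigr)=\bigcup_\zeta D^-(\zeta t,R).
\end{equation}
This union consists of $q/\delta$ disjoint disks, where $\delta=\#\{\zeta:|\zeta t-t|<R\}$. Note that $\delta$ is also the left derivative of $\log\phi_y$ with respect to $\log R$.

Now let $y$ satisfy \eqref{near}, and let $R<\omega^{1/q}r(y)$. All the points $\zeta t$ lie in $D^-(t,r(y))$, hence above $y$. Therefore $\delta\,h_*(\varphi(y),\phi_y(R))=q\,h(y,R)$. We integrate this in $\log R$. Since $\phi_y(R)=|qt^{q-1}|R$ for small $R$, we obtain
\[
\Psi_*(\varphi(y),\phi_y(R))=q\,\Psi(y,R)+qn\log|qt^{q-1}| .
\]
If $y=x_{a,s}$, then $|(T^q-a^q)(y)|=s^q$ by \eqref{near}, so that $\varphi(y)=x_{a^q,s^q}$. Thus $\varphi$ multiplies lengths by $q$ near $x$, and $\phi_y(R)\le\max(R,c)^q<\omega r(\varphi(y))$. Proposition \ref{young} applies and gives
\begin{equation}\label{formula}
\Psi(y,R)=n\log\frac{\omega}{|q|\,|T(y)|^{q-1}}-\frac1q\log\max_j\,|a_j(\varphi(y))|\Bigl(\frac{\omega}{\phi_y(R)}\Bigr)^j .
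\end{equation}

\emph{Proof of} (i). It suffices to treat values of $c$ arbitrarily close to $1$, so we may take $c$ as above. Let $y$ run over a short initial segment of a direction. By (F1), the right side of \eqref{formula} is a continuous piecewise affine function of $(\log r(y),\log R)$, with finitely many polyhedral pieces. For almost all directions it does not depend on $y$. These properties pass to
\[
\sum_{l\le k}\log\min(R_l(y),c)=\max_{R\le c}\bigl(\Psi(y,R)-(n-k)\log R\bigr),
\]
and (i) follows by taking differences.

\emph{Proof of} (ii). Choose $c$ as above with $R_i(x)<c<\min(R_{i+1}(x),1)$. By (i), we have $\Psi(y,c)=\log H_i(y)+(n-i)\log c$ near $x$. For $R$ close to $c$, the function $\Psi(x,R)$ has slope $n-i$, and $\phi_x(R)=R^q$. By \eqref{formula}, the index $j=n-i$ is therefore dominant at $(\varphi(x),\omega/c^q)$. It remains so near $\varphi(x)$, and hence
\begin{equation}\label{height}
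H_i(y)=\mathrm{const}\cdot|T(y)|^{-n(q-1)}\,|a_j(\varphi(y))|^{-1/q}\qquad\text{near }x .
\end{equation}
Harmonicity follows from (F1) on $U$. Integrality follows from (F1) on $V$, because $\varphi$ multiplies lengths by $q$.

\emph{Proof of} (iii). Keep the same $c$. We have $|T|=1$ on $D$, and $\varphi(D)\subset V$ is an open disk with boundary $\varphi(x)$. By \eqref{height} and Proposition \ref{transfer},
\[
\partial_bH_i(x)=-\partial_{\varphi(b)}|a_j|(\varphi(x))\ge0 .
\]
If equality holds, then $\varphi_*\F$ has $n-i$ independent solutions on $D^-(t^q,c^q)$ for every $t\in D(\Omega)$. By \eqref{preimage}, the preimage of this disk is $D^-(t,c)$. So $R_{i+1}\ge c$ on $D$. Now let $c$ tend to $\min(R_{i+1}(x),1)$.
\end{proof}

\begin{corollary}\label{interp}
Let $x$ have type $2$ and let $i\le m(x)$. Then $dd^cH_i(x)\le0$ if $x\notin\partial X$. Each slope $\partial_bH_i(x)$ lies in $\bigcup_{k\le n}\frac1k\Z$, and it is $\ge0$ if $b$ is a disk direction.
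\end{corollary}

\begin{proof}
Put $m=m(x)$. Since $\log H_k$ is convex in $k$, for $i_0<i<i_1$ we have
\[
(i_1-i_0)\log H_i\le(i_1-i)\log H_{i_0}+(i-i_0)\log H_{i_1},
\]
with equality wherever $i_0$ and $i_1$ are consecutive vertices. If $i$ is not a vertex at $x$, take for $i_0,i_1\le m$ the adjacent vertices at $x$. The first claim then follows from Proposition \ref{local}(ii).

On a short open initial segment of $b$, the functions $R_1,\dots,R_m$ are log-affine and smaller than $\min(R_{m+1},r)$, and the set of vertices $\le m$ is constant. So either $i$ is a vertex on this segment, or equality holds along it for the adjacent vertices. The other claims follow from Proposition \ref{local}(ii) and (iii) at a point of the segment.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Segments}

\begin{lemma}\label{segment}
Let $J$ be the closure of the skeleton of an open annulus in $X$. On $J$, the functions $g_i=\log\min(R_i/r,1)$ are continuous and piecewise affine with finitely many breaks, and each $g_1+\dots+g_i$ is concave.
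\end{lemma}

\begin{proof}
Continuity at $x\in J$ follows from Proposition \ref{local}(i) by letting $c$ tend to $r(x)$.

Consider the open subset of $J$ where $g_i<0$. There $g_1,\dots,g_i$ are locally piecewise affine with slopes in $\frac1{n!}\Z$, and their sum is locally concave. Indeed, at an interior point of $J$ every direction leaving $J$ is a disk direction. So, by Corollary \ref{interp}, the two slopes of $H_i$ along $J$ have sum $\le0$.

We show by induction on $i$ that $g_i$ is affine on a short segment $[x,y]$ on each side of each $x\in J$; finiteness then follows by compactness. We may assume that $g_i(x)=0$ and that $g_1,\dots,g_{i-1}$ are affine on $[x,y]$. Then $g_i\le0$ is concave on each interval where it is negative, so it vanishes between any two of its zeros. Hence either it vanishes on an initial segment, or it is negative and concave on $]x,y]$. In the second case its slopes away from $x$ are negative, lie in $\frac1{n!}\Z$, and do not decrease as one approaches $x$. So they are eventually constant.

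Finally, around an interior point $x$, the sum of the $g_k$ with $k\le\min(i,m(x))$ is concave. The other $g_k$ have a maximum at $x$, so they too are concave around $x$.
\end{proof}

For $a\in X(K)$, formula \eqref{path} says that
\[
\log R_i(x_{a,s})=g_i(x_{a,s})+\log\max(s,R_i(a)),
\]
and that this is constant for small $s$. The rest of the path $\lambda_a$ is a finite union of segments as in the lemma. So $R_i$ is continuous and piecewise log-affine along $\lambda_a$, with finitely many breaks.

\subsection{Disks}

\begin{lemma}\label{disk}
Let $D\subset X$ be an open disk with boundary $x$ and direction $b$.
\begin{enumerate}
\item[(i)] If $R_1,\dots,R_{i-1}$ are constant on $D$, then $R_i$ is log-concave and non-increasing along $[a,x]$ for every $a\in D(K)$.
\item[(ii)] If $\partial_bH_i(x)=0$ for all $i\le m(x)$, then all the radii are constant on $D$.
\end{enumerate}
\end{lemma}

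\begin{proof}
(i) The function $R_i(x_{a,s})$ is constant for $s\le R_i(a)$. For $s\ge R_i(a)$ we have $R_i\le r$, so it is log-concave there by Lemma \ref{segment}. It remains to exclude that $R_i(z)>R_i(a)$ for some $z\in\,]a,x[$. In that case
\[
R_{i-1}(z)=R_{i-1}(a)\le R_i(a)<R_i(z)\le r(z).
\]
So $i-1\le m(z)$ is a vertex at $z$. Since $H_{i-1}$ is constant on $D$, Proposition \ref{local}(iii) gives $R_i(a)\ge R_i(z)$, a contradiction.

(ii) By induction, assume that $R_1,\dots,R_{i-1}$ are constant on $D$, and apply (i). If $i\le m(x)$, the last slope of $R_i$ along each $[a,x]$ is $0$, so $R_i=R_i(x)$ on $D$. If $i>m(x)$, then $R_i(a)\ge R_i(x)\ge r(x)$, and Lemma \ref{basic} applies.
\end{proof}

\subsection{Finiteness}
We show that each $x\in X$ has a neighborhood in which $\Gamma_n$ lies in finitely many segments. A point of type $1$ has a neighborhood that misses $\Gamma_n$, by Lemma \ref{basic}. So let $x$ have type $2$.

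By Proposition \ref{local}(i) and Lemma \ref{disk}(ii), almost all directions out of $x$ enter disks that miss $\Gamma_n$. In each remaining direction, choose an open annulus in $X$ with skeleton $]x,y[$ on which all the radii are log-affine. Let $z\in\,]x,y[$ and $i\le m(z)$. The two slopes of $H_i$ at $z$ along the skeleton cancel. By Corollary \ref{interp}, the other slopes are $\ge0$ and the total is $\le0$. So they all vanish. By Lemma \ref{disk}(ii), the annulus meets $\Gamma_n$ only within its skeleton. The point $x$, these disks and these annuli form the required neighborhood.

Since $X$ is compact, $\Gamma_n$ is a finite graph, and so are its subsets $\Gamma(R_i)$ and $\Gamma(H_i)$. On each disk of $X-\Gamma(R_i)$, the function $R_i$ is constant, and by continuity along paths it takes the same value at the boundary. So $R_i$ factors through the retraction and is continuous. The same holds for $H_i$. This proves (i).

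\subsection{Integrality and concavity}
Choose an initial segment of $b$ on which all the radii are log-affine and every vertex at $x$ remains a vertex. Let $z$ be an interior point of it. For $k>m(z)$, either $R_k=r$ on the segment, or $R_k>r$ somewhere on it and $R_k$ is constant by Lemma \ref{basic}. So the slope of $H_i$ differs by an integer from that of $H_{\min(i,m(z))}$. Now (ii) follows from Corollary \ref{interp} and Proposition \ref{local}(ii) at $z$.

On $\Gamma_X$ all radii are $\le r$, so the first claim of (iii) is contained in Lemma \ref{segment}. Claim (c) follows from Lemma \ref{disk}(i).

For (a), let $z=\lambda_x(s)$ with $s>r(x)$ in the given interval. Around $z$, the function $H_i$ is a constant multiple of $H_{\min(i,m(z))}$. The direction from $z$ towards $x$ is a disk direction, so Corollary \ref{interp} applies.

For (b), let $l$ be the number of $k\le i$ with $R_k(x)<s$. The radii with $R_k(x)>s$ are constant around $s$, so it suffices to show that $H_l$ is log-concave at $s$. If $s>r(x)$, this follows from \eqref{path} and Lemma \ref{segment}. If $s\le r(x)$, then $H_l$ is constant to the left of $s$. Since $l\le m(x)$, it is non-increasing just to the right of $s$ by (a).

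\subsection{Super-harmonicity}
The set $\CC_i$ is finite by (i). First let $x\in\Gamma_X-\partial X$, and put $l=\min(i,m(x))$. We have $dd^c\rho(x)=2-N_X(x)\le0$. For $k>m(x)$, the function $\bar R_k$ takes its maximal value $1$ at $x$. So Corollary \ref{interp} gives
\[
dd^c\bar H_i(x)\le dd^c\bar H_l(x)\le l\,(N_X(x)-2),\qquad dd^cH_i(x)\le(l-i)(N_X(x)-2)\le0 .
\]

Next let $x\notin\Gamma_X\cup\CC_i$. We prove $dd^cH_i(x)\le0$ by induction on $i$. This is clear if $x\notin\Gamma(H_i)$. It follows from the induction hypothesis if $x\notin\Gamma(R_i)$, and from Corollary \ref{interp} if $i\le m(x)$. In the remaining case $x\in\Gamma(R_i)\cap\Gamma(H_i)$ and $i$ is solvable at $x$, and it suffices to show that $dd^cR_i(x)\le0$.

By Lemma \ref{basic}, the upward slope of $R_i$ is $\le1$, and each downward slope along $\Gamma(R_i)$ is $\le-1$. The other slopes are $0$. This settles the case where $x$ is not an end point of $\Gamma(R_i)$. If it is an end point, then $x\notin\Gamma_{i-1}$ because $x\notin A_i$, and the upward slope is $\le0$ by Lemma \ref{disk}(i). This proves (iv).

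The first claim of (v) holds by definition of $\Gamma(H_i)$. Under the assumptions of the second, $l=\min(i,m(x))$ is a vertex, and $H_i/H_l$ is constant around $x$. So $dd^cH_i(x)=0$ by Proposition \ref{local}(ii), the case of a point of type $1$ being trivial. If moreover $x\in\Gamma_X$, then $l=i$ and $dd^c\bar H_i(x)=i\,(N_X(x)-2)$. This completes the proof of Theorem \ref{main}.\qed

\section{Notes}\label{sec:notes}

The step that we have not seen elsewhere is the proof of Proposition \ref{transfer}. It does the work of the monotonicity statement \cite[Thm.~11.3.2(d)]{Ked10}, of the decomposition theorem \cite[Thm.~12.4.1]{Ked10}, and of Dwork's transfer principle, which corresponds to $j=n$. The use of a quotient seminorm to count bounded solutions goes back to Robba \cite{Rob}.

Proposition \ref{young} is Young's theorem \cite{You}, and we claim no novelty for its proof by perturbation. The idea of making radii small by Frobenius is due to Christol and Dwork \cite{CD}, and its push-forward form to Kedlaya \cite[Ch.~10]{Ked10}. The radii of a push-forward are computed from preimages of disks by Poineau and Pulita \cite{PP} and, in general, by Bojkovi\'c and Poineau \cite{BP}.

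Apart from the second sentence of Proposition \ref{local}(iii), the statements of Section \ref{sec:frob} and Lemma \ref{segment} are variants of \cite[Thm.~11.3.2]{Ked10}. The interpolation between vertices is taken from there, and the argument that bounded slopes stabilize is due to Christol and Mebkhout \cite{CM}. Lemma \ref{disk}(i) is contained in \cite[Prop.~6.1.1]{Pul}, where it is deduced from the decomposition theorem. The treatment of $\CC_i$ also follows \cite{Pul}. Concluding by compactness, rather than by counting branch points, is Kedlaya's simplification \cite{Ked15}.

Poineau and Pulita have a short proof by potential theory \cite{PPpot}. It concerns the first radius only, and takes its variation along segments as known. A simplified version of the proof in \cite{Ked15}, by Baldassarri and Kedlaya, is announced in that paper; we have not been able to consult it. Finally, \cite{Ked15} also proves that the radii are constant around points of type $4$. That further result is not part of Theorem \ref{main} and is not reproved here.

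\end{document}
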